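\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Sharp thresholds for the arrest of coarsening in two asymmetrically coupled Cahn-Hilliard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Cahn-Hilliard equations with characteristic wavenumbers $k_1<k_2$ stop coarsening in simulations when they are joined by a weak antisymmetric coupling $\alpha$. We prove that stable arrested patterns exist and determine their admissible wavelengths. In one dimension, the shortest period of any stable periodic steady state is $k_1^{-1}[\ln(1/\alpha)-\ln\ln(1/\alpha)]+O(1)$. For patterns in which the two fields are locked in phase, we find the threshold up to $o(1)$. It is set by an oscillatory instability if $k_2/k_1<\sqrt3$ and by an Eckhaus instability if $k_2/k_1>\sqrt3$. The locked patterns stay stable up to wavelengths of order $\alpha^{-1/2}$, and this order is optimal. In two and three dimensions a zigzag instability ends the stable band at an explicit multiple of $\alpha^{-1/3}$. The proofs treat the full partial differential equations and perturbations of all wavenumbers.
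\end{abstract}

\maketitle

{\bf The walls between the domains of a one-dimensional mixture attract each other with an exponentially weak force, and this drives coarsening. A second demixing field, coupled antisymmetrically to the first, can halt the process. The mechanism is not mutual pinning, since the coupling holds the walls of one field in place but destabilizes those of the other. We reduce the balance of these effects to a quadratic equation with a controlled error, and read off which periodic patterns survive.}

\section{Introduction}

Sch\"uler, Alonso, Torcini and B\"ar \cite{SATB} proposed two Cahn-Hilliard (CH) equations with linear couplings of opposite sign as a minimal model of competing instabilities. At weak coupling $\alpha$ their simulations ended in periodic states with both fields in phase. They fitted the final length by a linear function of $\ln(1/\alpha)$. Their stability analysis concerned the homogeneous state, so the stability of the arrested patterns and the logarithmic law rested on numerical evidence.

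Later work on nonreciprocal CH models has mostly used couplings that conserve both fields \cite{Saha,You,FWT,BM}. In that setting, Frohoff-H\"ulsmann, Wrembel and Thiele \cite{FWT} studied the suppression of coarsening by linear analysis of the uniform state, numerical continuation and simulation. Arrest has also been simulated in a recent membrane model \cite{WAB}.

The closest analytical results concern a single CH equation with linear damping $-\alpha u$, the Oono-Shiwa model, which is a gradient flow. Legras and Villone \cite{LV} showed by formal perturbation theory that the damping needed to stabilize the wavelength $\Lambda$ is proportional to $e^{-k\Lambda}/\Lambda$, where $1/k$ is the wall width; see also Ref.~\cite{VG}. Politi and Torcini \cite{PT} found stable wavelengths between $\ln(1/\alpha)$ and $\alpha^{-1/2}$, the lower limit by an approximate calculation and the upper one numerically. Ren and Wei \cite{RW} rigorously analyzed the transverse stability of lamellae for the associated free energy.

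Here we solve the weak coupling stability problem for the nonvariational model of Ref.~\cite{SATB}, for which we know of no earlier derivation of the thresholds. The picture of interacting walls is due to Kawasaki and Ohta \cite{KO}. The reduction of the spectrum to data at the walls is in the spirit of Nishiura and Fujii \cite{NF}. The main difficulty is that two families of growth rates touch the imaginary axis, so the error of the reduction must vanish at the same points.

Section II defines the model and the notion of stability. Section III A states the results, and Sects.~III B to III F prove them. Section IV relates them to the simulations and lists what remains open.

\section{Model}

\subsection{Coupled CH equations}

With $U=(u_1,u_2)=(u,v)$, the model of Ref.~\cite{SATB} is
\begin{equation}\label{model}
\partial_tU=\nabla^2M-\alpha JU,\qquad M_i=u_i^3-a_i^2u_i-d_i\nabla^2u_i,\qquad
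J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $a_i=\sqrt{2\varepsilon}/k_i$ and $d_i=\varepsilon/k_i^4$. An isolated wall of the uncoupled field $u_i$ is $a_i\tanh k_ix$.

We fix $\varepsilon>0$ and $k_1\ne k_2$. The maps $(u,v)\mapsto(u,-v)$ and $(u,v)\mapsto(v,-u)$ allow us to assume
\[
\alpha>0,\qquad r=k_2/k_1=a_1/a_2>1 .
\]
The letters $c,C$ denote positive constants independent of $\alpha$ and of the wavelength.

\subsection{Steady states and their perturbations}

A steady state $U(x)$ satisfies $M''=\alpha JU$. We call it {\it locked}, with wavelength $\Lambda=2\ell$, if $U$ is odd, $U(x+\ell)=-U(x)$, and $u,v>0$ on $(0,\ell)$.

A perturbation $\phi(x)e^{\omega t}$ with transverse wavenumber $p$ obeys
\begin{equation}\label{eig}
\mu_i=(L_i+d_ip^2)\phi_i,\qquad K\mu=-(\omega+\alpha J)\phi ,
\end{equation}
where
\[
L_i=-d_i\partial_x^2+3u_i^2-a_i^2,\qquad K=p^2-\partial_x^2 .
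\]
In one dimension $p=0$. We write $L={\rm diag}(L_1,L_2)$, and $Q_i$ for the quadratic form of $L_i$. Note that $L_iu_i'=M_i'$.

A periodic state is {\it unstable} if Eq.~(\ref{eig}) has a nonzero bounded solution on the line with $\re\omega>0$, and {\it stable} otherwise. For a locked state the coefficients have period $\ell$. By Floquet theory it then suffices to consider Bloch modes, $\phi(x+\ell)=e^{i\theta}\phi(x)$.

Two kinds of modes are always neutral. Translation gives $\omega=0$, $\phi=U'$ at $(\theta,p)=(\pi,0)$. The spatial means obey $\partial_t\bar U=-\alpha J\bar U$, which gives $\omega=\pm i\alpha$ at $(\theta,p)=(0,0)$.

\section{Results}

\subsection{Stability diagram}

The first result makes no assumption on the symmetry or shape of the pattern.

\begin{theorem}\label{T1}
Let $\Lambda_{\min}(\alpha)$ be the infimum of the periods of all stable periodic steady states of Eq.~(\ref{model}) in one dimension. As $\alpha\to0$,
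\[
k_1\Lambda_{\min}=\ln(1/\alpha)-\ln\ln(1/\alpha)+O(1).
\]
\end{theorem}

For locked states we also obtain the constants. Let $W$ be the Lambert function, defined by $W(s)e^{W(s)}=s$, and put
\[
E_c=\min\Big\{r-\frac1r,\ \frac2r\Big\},\qquad \nu=r-r^{-4},\qquad \rho=\frac1\ell+\alpha\ell^2,
\]
\begin{equation}\label{edges}
\Lambda_-=\frac1{k_1}W\Big(\frac{512\,\varepsilon}{E_c\,\alpha}\Big),\qquad
\Lambda_z=\frac4{k_1}\Big(\frac{\nu\varepsilon}{\alpha}\Big)^{1/3}.
\end{equation}

\begin{theorem}\label{T2}
For each $\delta\in(0,1)$ there is $\rho_0>0$ such that the following holds when $\rho\le\rho_0$. There is a locally unique locked state of wavelength $\Lambda=2\ell$ with $u_i=a_i\tanh k_ix+O(\rho)$ on $[0,\ell/2]$.

(a) It is unstable if $\Lambda\le\Lambda_--\delta$.

(b) In one dimension it is stable if $\Lambda\ge\Lambda_-+\delta$.

(c) In two and three dimensions it is stable if $\Lambda_-+\delta\le\Lambda\le(1-\delta)\Lambda_z$, and unstable if $\Lambda\ge(1+\delta)\Lambda_z$.

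(d) In the stable cases of (b) and (c), take any periodic box whose length along $x$ is a multiple of $\Lambda$. Every solution with zero means that starts sufficiently close to $U$ in $H^2$ converges exponentially to a translate of $U$.
\end{theorem}

The condition $\rho\le\rho_0$ allows wavelengths up to $c\alpha^{-1/2}$. This order cannot be improved.

\begin{theorem}\label{T3}
For every locked state, $h=\alpha\ell^2$ satisfies
\[
h^2\le\pi^4a_1^2\big[2d_2k_1^2+(a_1h/8)^{2/3}\big].
\]
In particular, $\Lambda\le C\alpha^{-1/2}$.
\end{theorem}

\subsection{Construction of the locked states}

Assume that $\rho$ is small, and work on $I=[0,\ell/2]$. The superscript $+$ refers to the boundary condition $f'(\ell/2)=0$, and $-$ to $f(\ell/2)=0$. We omit the field index when possible. The ratio of wall attraction to coupling is measured by
\begin{equation}\label{E}
E=\frac{256\,\varepsilon\,e^{-2k_1\ell}}{\alpha k_1\ell}.
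\end{equation}
It decreases with $\ell$ and equals $E_c$ at $\Lambda=\Lambda_-$. Also $\alpha\ell^2(1+E)=O(\rho)$.

\begin{lemma}\label{L1}
The locked state of Theorem \ref{T2} exists. With $f(0)=0$ and either condition at $\ell/2$, we have $L_i\ge c$, and the inverse ${\cal G}_i^\pm$ of $L_i$ is uniformly bounded in the supremum norm. The solutions of $L_i\psi_i^\pm=0$ with $\psi_i^\pm(0)=1$ satisfy
\begin{equation}\label{psi}
|\psi_i^\pm-\sech^2k_ix|\le C\rho\,e^{-k_ix}.
\end{equation}
The numbers $n_i^\pm=-d_i(\psi_i^\pm)'(0)$ satisfy
\begin{equation}\label{n}
\frac{2k_1^2n_1^-}{\alpha\ell}=-\frac1r,\qquad
\frac{2k_1^2n_1^+}{\alpha\ell}=-\frac1r-E,\qquad
\frac{2k_2^2n_2^\pm}{\alpha\ell}=r,
\end{equation}
each up to an error $O(\rho(1+E))$.
\end{lemma}

{\it Proof.} The operator at an isolated wall is $L_0=d(-\partial_x^2+4k^2-6k^2\sech^2kx)$. It annihilates
\[
\eta=\sech^2kx,\qquad \xi=\eta\int_0^x\eta^{-2}=\frac{e^{2kx}}{16k}\big(1+O(e^{-2kx})\big).
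\]
The Wronskian $\eta\xi'-\eta'\xi$ equals one, and the expansion of $\xi$ can be differentiated. Put
\[
\psi_0^+=\eta-\frac{\eta'(\ell/2)}{\xi'(\ell/2)}\,\xi,\qquad
\psi_0^-=\eta-\frac{\eta(\ell/2)}{\xi(\ell/2)}\,\xi .
\]
Both are $O(e^{-2kx})$ on $I$. Up to factors $1+O(e^{-k\ell})$,
\begin{equation}\label{tails}
\psi_0^+(\ell/2)=\frac1{\xi'(\ell/2)}=8e^{-k\ell},\qquad
(\psi_0^-)'(\ell/2)=-\frac1{\xi(\ell/2)}=-16ke^{-k\ell}.
\end{equation}
The inverse ${\cal G}_0^\pm$ of $L_0$ has kernel $\xi(x_<)\psi_0^\pm(x_>)/d$, where $x_<=\min(x,x')$ and $x_>=\max(x,x')$. This kernel and its first derivative are $O(e^{-2k|x-x'|})$. Hence ${\cal G}_0^\pm$ and $\partial_x{\cal G}_0^\pm$ are uniformly bounded in $L^2$, in the supremum norm, and in the norm $\sup e^{kx}|f|$. For $f(0)=0$ the quadratic form of $L_0$ equals
\[
d\int_I\xi^2|(f/\xi)'|^2+d\,\frac{\xi'(\ell/2)}{\xi(\ell/2)}\,|f(\ell/2)|^2\ge0 .
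\]
Since the inverse is bounded, $L_0\ge c$.

Write $u_i=a_i\tanh k_ix+w_i$. Let $M[w]$ solve $M''=\alpha JU$ with $M(0)=M'(\ell/2)=0$. The steady equations with $U(0)=U'(\ell/2)=0$ become
\[
w_i=-a_ik_i\frac{\eta_i(\ell/2)}{\xi_i'(\ell/2)}\,\xi_i
+{\cal G}_{0,i}^+\big(M_i[w]-3a_iw_i^2\tanh k_ix-w_i^3\big).
\]
The first term is $O(e^{-k_i\ell})$. Both $M[w]$ and its Lipschitz constant are $O(\alpha\ell^2)$. The right side is therefore a contraction on a fixed small ball in the supremum norm, and its fixed point obeys
\[
\|w\|_{C^1}\le C\rho_1,\qquad \rho_1=e^{-k_1\ell}+\alpha\ell^2=O(\rho).
\]
Odd reflection at $0$ and even reflection at $\ell/2$ produce a smooth periodic steady state. It is positive on $(0,\ell)$ by the $C^1$ bound.

The operator $L_i$ differs from $L_0$ by a potential of size $O(\rho_1)$. Thus $L_i\ge c$, and Neumann series give the bound on ${\cal G}^\pm$ together with
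\begin{equation}\label{pert}
|\psi^\pm-\psi_0^\pm|+|(\psi^\pm-\psi_0^\pm)'|\le C\rho_1e^{-kx}.
\end{equation}
This implies Eq.~(\ref{psi}).

For $f$ obeying the condition $\pm$ at $\ell/2$, Green's identity reads
\begin{equation}\label{green}
-d_if'(0)=n_i^\pm f(0)-\int_I\psi_i^\pm L_if .
\end{equation}
Take $f=u_i'$ and the sign $-$. Since $u_i''(0)=0$, we get $n_i^-u_i'(0)=\int_I\psi_i^-M_i'$. Here $u_i'(0)=a_ik_i+O(\rho)$, $\int_I\psi_i^-=1/k_i+O(\rho)$, and
\[
M'(x)=-\alpha J\int_x^{\ell/2}U=\frac{\alpha\ell}2(-a_2,a_1)+O(\alpha\ell\rho+\alpha x).
\]
This gives the stated values of $n_i^-$.

Finally, the Wronskian of $\psi^+$ and $\psi^-$ is constant, so
\[
n^+-n^-=d\,\psi^+(\ell/2)\,(\psi^-)'(\ell/2).
\]
By Eqs.~(\ref{tails}) and (\ref{pert}), the right side is $-128d_1k_1e^{-2k_1\ell}$ for the first field and $0$ for the second, with errors $O(\rho e^{-2k_1\ell}+\alpha)$. This proves Eq.~(\ref{n}). $\square$

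The numbers $n_i^-$ are proportional to the stiffness of a wall in the frozen potential created by the other field. They have opposite signs, so a pinning argument alone cannot decide stability.

\subsection{Dispersion relation of the locked states}

Introduce
\[
z=\frac\omega\alpha,\quad S=\sin^2\frac\theta2,\quad \bar S=1-S,\quad
P=\frac{4\varepsilon p^2}{3k_1^3\alpha\ell},\quad y=\frac{p\ell}2,\quad
\zeta=\frac{3k_1^3\alpha\ell^3}{16\varepsilon}.
\]
Then $y^2=\zeta P$, and $\zeta=3\nu/2$ at $\Lambda=\Lambda_z$. Moreover,
\begin{equation}\label{Ezeta}
E\zeta=48k_1^2\ell^2e^{-2k_1\ell}=O(\rho^2).
\end{equation}
Define
\[
B=y(\bar S\tanh y+S\coth y),\qquad
\sigma_1=-\frac1r-E\bar S+P,\qquad \sigma_2=r+\frac P{r^3},
\]
and $\Sigma={\rm diag}(\sigma_1,\sigma_2)$. At $p=0$ we have $B=S$. We allow complex $z,S,P$ in order to use Cauchy estimates later.

\begin{lemma}\label{L2}
Fix $R\ge2$. Let $|z|,|P|\le R$ and $|S|\le2$, and let either $y^2\in[0,R]$ or $|y|\le1$. For small $\rho$ there is a matrix $\Xi(z,S,P)=O(\rho(1+E))$, analytic in its arguments, with the following property. For real $\theta$ and $p$, the Bloch solutions of Eq.~(\ref{eig}) correspond one to one to the vectors $q\in\mathbb C^2$ with
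\begin{equation}\label{red}
[\,z+J+B(\Sigma+\Xi)\,]\,q=0 .
\end{equation}
At $\theta=p=0$ one has $q=\frac12\int_0^\ell\phi$.
\end{lemma}

{\it Proof.} Put $\Omega=\omega+\alpha J$, so that $\Omega=O(\alpha)$. Also $p^2=O(\alpha\ell)$. For each sign we first solve Eq.~(\ref{eig}) on $I$ with $\phi(0)=X$, $\mu(0)=Y$, and the condition $\pm$ on both $\phi$ and $\mu$ at $\ell/2$.

The solutions of $K\gamma^\pm=0$ with $\gamma^\pm(0)=1$ are
\[
\gamma^+=\frac{\cosh(y-px)}{\cosh y},\qquad \gamma^-=\frac{\sinh(y-px)}{\sinh y}.
\]
They satisfy $|\gamma^\pm-1|\le Cx/\ell$. Their slopes at $0$ are $-b^\pm$, with $b^+=p\tanh y$ and $b^-=p\coth y$. The inverse ${\cal H}^\pm$ of $K$ with a Dirichlet condition at $0$ has kernel $p^{-1}\sinh(px_<)\gamma^\pm(x_>)=O(x_<)$. Hence $\|{\cal H}^\pm f\|_\infty\le C\ell^2\|f\|_\infty$, whereas $\|{\cal H}^\pm\psi_i^\pm\|_\infty\le C$.

Write $\phi_i=\psi_i^\pm X_i+\tilde\phi_i$ and $\mu=\gamma^\pm Y+\tilde\mu$. The equations become
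\[
\tilde\phi_i={\cal G}_i^\pm(\mu_i-d_ip^2\phi_i),\qquad \tilde\mu=-{\cal H}^\pm\Omega\phi .
\]
After eliminating $\tilde\mu$, this is a linear fixed point problem with contraction constant $O(\alpha\ell^2)$. Its unique solution is analytic in $(z,P)$ and obeys
\[
\|\tilde\phi\|_\infty\le CD,\qquad
\|\tilde\mu\|_\infty\le C\alpha(|X|+\ell^2D)\le C\rho D,\qquad D=|Y|+\alpha\ell|X| .
\]
Now apply Eq.~(\ref{green}) and its analogue for $K$. Using Eq.~(\ref{psi}) and $\int_0^\infty\sech^4kx\,dx=2/(3k)$, we find
\begin{align}
-d_i\phi_i'(0)&=\Big(n_i^\pm+\frac{2d_ip^2}{3k_i}\Big)X_i-\frac{Y_i}{k_i}+O(\rho D),\label{f1}\\
-\mu'(0)&=b^\pm Y+\Omega q^\pm,\label{f2}\\
q_i^\pm&:=\int_I\gamma^\pm\phi_i=\frac{X_i}{k_i}+O(\rho|X|+\ell|Y|).\label{f3}
\end{align}
Equation (\ref{f2}) is exact.

On $[0,\ell]$, a Bloch solution with data $(X,Y)$ at $0$ splits into parts that are even and odd about $\ell/2$. These are the two solutions just found, multiplied by $(1\pm e^{i\theta})/2$. On $[-\ell,0]$ the same holds after reflection, with $\theta$ replaced by $-\theta$. The pieces form a solution on the line exactly when $\phi'$ and $\mu'$ are continuous at $0$. This means that $\bar S$ times the $+$ expression plus $S$ times the $-$ expression vanishes, both in Eq.~(\ref{f1}) and in Eq.~(\ref{f2}).

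By Eq.~(\ref{n}), the first condition determines $Y$ as
\[
Y_i=\frac{\alpha\ell}2\Big[\sigma_i\frac{X_i}{k_i}+O\big(\rho(1+E)|X|\big)\Big].
\]
In particular $\ell|Y|=O(\rho|X|)$. By Eq.~(\ref{f3}), the vector $q=\bar Sq^++Sq^-$ has components $X_i/k_i+O(\rho|X|)$. Thus $X\mapsto q$ is invertible, and $Y=\frac{\alpha\ell}2(\Sigma+\Xi)q$ with $\Xi$ as claimed. The second condition is $(\bar Sb^++Sb^-)Y+\Omega q=0$. Dividing it by $\alpha$ gives Eq.~(\ref{red}). $\square$

Let $F(z,S,P)$ be the determinant of the matrix in Eq.~(\ref{red}). Its zeros give the exact growth rates. Dropping $\Xi$ leaves
\begin{equation}\label{quad}
F_0=z^2+Tz+\Delta,\qquad T=B(\sigma_1+\sigma_2),\qquad \Delta=1+B^2\sigma_1\sigma_2 .
\end{equation}
For bounded $E$,
\begin{equation}\label{H}
F=F_0+BH,\qquad H=O(\rho),\qquad H(0,1,0)=0,
\end{equation}
with $H$ analytic. The last equality holds because $F_0(0,1,0)=0$, while the translation mode forces $F(0,1,0)=0$. The error $BH$ therefore vanishes at both kinds of neutral modes.

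\subsection{Stability and instability of the locked states}

We now prove Theorem \ref{T2}. Constants may depend on $\delta$.

\subsubsection{The three instabilities}

If $\Lambda\le\Lambda_--\delta$, then $E\ge(1+\delta')E_c$ for some $\delta'\in(0,1)$ depending only on $k_1\delta$. We set $P=0$ and distinguish two cases.

{\it Oscillatory instability.} Suppose that $E\ge(1+\delta')(r-1/r)$. At $S=0$ we have exactly $F=z^2+1$, and
\[
\partial_SF(i,0,0)=i(r-1/r-E)+O(\rho(1+E)).
\]
For fixed $\alpha$ and $\ell$, the simple root $z=i$ continues as
\[
z=i+\frac S2\Big[E-r+\frac1r+O(\rho(1+E))\Big]+O(S^2).
\]
Since $E-r+1/r\ge c(1+E)$, its real part is positive for small $S>0$.

{\it Eckhaus instability.} Otherwise $(1+\delta')2/r\le E\le2r$. Cauchy estimates in Eq.~(\ref{H}) give, at $(z,S,P)=(0,1,0)$,
\[
\partial_zF=r-1/r+O(\rho),\qquad \partial_{\bar S}F=2-rE+O(\rho).
\]
The root $z=0$ continues as
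\[
z=\Big[\frac{rE-2}{r-1/r}+O(\rho)\Big]\bar S+O(\bar S^2),
\]
which has positive real part for small $\bar S>0$. This proves (a). The thresholds $r-1/r$ and $2/r$ cross at $r=\sqrt3$.

{\it Zigzag instability.} If $\Lambda\ge(1+\delta)\Lambda_z$, then $2\zeta/3\ge(1+\delta)\nu$, and $E$ is small by Eq.~(\ref{Ezeta}). A Cauchy estimate on the disc $|P|\le1/(1+\zeta)$ gives
\[
\partial_PF(0,1,0)=\nu-2\zeta/3+O(\rho(1+\zeta)).
\]
At $S=1$ the root $z=-P\,\partial_PF/\partial_zF+O(P^2)$ therefore has positive real part for small $P>0$. This proves the instability in (c).

\subsubsection{A priori bounds on growing modes}

In the remaining cases $E\le(1-\delta')E_c$ for some $\delta'>0$, and either $p=0$ or $2\zeta/3\le(1-\delta)\nu$. We first show that every mode with $\re\omega\ge0$ lies in the range of Lemma \ref{L2}. Norms and scalar products are those of $L^2(0,\ell)$.

Let $G=K^{-1}$ on Bloch functions, and put $|\phi|_G^2=\langle\phi,G\phi\rangle$. At $\theta=p=0$, a mode with nonzero mean has $\omega=\pm i\alpha$. For the other modes there, we invert $K$ on functions of zero mean. Equation (\ref{eig}) gives
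\begin{equation}\label{energy}
\re\omega\,|\phi|_G^2=-\sum_i\big[Q_i(\phi_i)+d_ip^2\|\phi_i\|^2\big],\qquad |{\rm Im}\,\omega|\le\alpha .
\end{equation}

Extend $\psi_i^\pm$ evenly and oddly to $[0,\ell]$, and write
\[
\phi_i=X_i\psi_i^\theta+f_i,\qquad
\psi_i^\theta=\tfrac12(1+e^{i\theta})\psi_i^++\tfrac12(1-e^{i\theta})\psi_i^- ,
\]
where $f_i$ vanishes at $0$ and $\ell$. The cross term in $Q_i$ vanishes, so Lemma \ref{L1} gives
\begin{equation}\label{Q}
Q_i(\phi_i)=2(\bar Sn_i^++Sn_i^-)|X_i|^2+Q_i(f_i)\ge c\|f_i\|^2-C\alpha\ell|X_i|^2 .
\end{equation}
Since $|X_i|\le C(\|\phi_i\|+\|f_i\|)$, it follows that $Q_i(\phi_i)\ge-C\alpha\ell\|\phi_i\|^2$. By Eq.~(\ref{energy}), $\re\omega\ge0$ forces $P\le C$, and hence $y^2\le C$.

Next let $\chi$ be the piecewise linear Bloch function with $\chi(j\ell)=e^{ij\theta}$. Then
\[
|\langle\chi,\phi_i\rangle|\le\|K^{1/2}\chi\|\,|\phi_i|_G\le C\ell^{-1/2}|\phi_i|_G .
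\]
Also $\langle\chi,\psi_i^\theta\rangle=2/k_i+O(\rho)$ and $|\langle\chi,f_i\rangle|\le\ell^{1/2}\|f_i\|$. Hence
\[
|X_i|^2\le C\big(|\phi_i|_G^2/\ell+\ell\|f_i\|^2\big).
\]
As $\alpha\ell^2$ is small, Eq.~(\ref{Q}) yields $Q_i(\phi_i)\ge-C\alpha|\phi_i|_G^2$. Then Eq.~(\ref{energy}) gives $|z|\le C$. We fix $R$ larger than these constants.

\subsubsection{Absence of growing modes}

We have $T\ge B(r-1/r-E)\ge cB$. We claim that also
\begin{equation}\label{Delta}
\Delta\ge c(\bar S+P).
\end{equation}
This is clear when $B$ is small, since then $\Delta\ge1/2$. Otherwise put $\tau=\tanh y/y$. From $B=(1-\bar S\sech^2y)/\tau$ and $\tau^2\ge1-2y^2/3$ we obtain
\[
B^{-2}\ge1-\tfrac23\zeta P+2\bar S\tau^2\sech^2y .
\]
Expanding $\sigma_1\sigma_2$ and dropping the term $P^2/r^3$ gives
\[
B^{-2}+\sigma_1\sigma_2\ge\big(2\tau^2\sech^2y-rE\big)\bar S+\big(\nu-\tfrac23\zeta-Er^{-3}\big)P .
\]
If $p=0$, the first bracket is at least $2\delta'$ and the second term is absent. If $p\ne0$, Eq.~(\ref{Ezeta}) leaves two possibilities.
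\begin{itemize}
\item If $\zeta=O(\rho)$, the brackets are at least $2\delta'-O(\rho)$ and $r-r^{-2}-O(\rho)$. Here we used $E\le r-1/r$.
\item If $E=O(\rho)$, the first bracket is at least $c$ because $y$ is bounded. The second is at least $\delta\nu-O(\rho)$.
\end{itemize}
This proves Eq.~(\ref{Delta}).

Let $\re z\ge0$ and $|z|\le R$. For $z\neq0$ the real part of $F_0/z=z+T+\Delta/z$ is at least $T$, so $|F_0|\ge T|z|$. Also $\Delta\le|F_0|+C|z|$. Together these give
\[
|F_0|\ge cT(|z|+\Delta)\ge cB(|z|+\bar S+P).
\]
On the other hand,
\[
|F-F_0|\le C\rho B(|z|+\bar S+P).
\]
Near $(0,1,0)$ this follows from Eq.~(\ref{H}) by Cauchy estimates, taken in $z$ and $S$ only if $p=0$. Away from that point it follows from $H=O(\rho)$.

For small $\rho$, therefore, $F$ can vanish only if $B=0$ or $z=\bar S=P=0$. Since $B=0$ means $\theta=p=0$, the only eigenvalues with $\re\omega\ge0$ are the neutral ones of Sect.~II B. This completes (b) and (c).

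\subsubsection{Nonlinear stability}

Restrict Eq.~(\ref{model}) to fields of zero mean in the periodic box. The eigenvalues $\pm i\alpha$ are then absent, because their eigenfunctions have $q\ne0$ and hence nonzero mean. The kernel of the linearization is spanned by $U'$, because the matrix in Eq.~(\ref{red}) is nonzero at $(0,1,0)$.

The linearization ${\cal L}=-(KL+\alpha J)$ is symmetric for the indefinite form
\[
[f,g]=\langle f_1,Gg_1\rangle-\langle f_2,Gg_2\rangle .
\]
This is an instance of the spurious gradient structure of Ref.~\cite{FHKGT}. If ${\cal L}f=U'$ had a solution, we would get $[U',U']=[{\cal L}U',f]=0$. But over one cell
\[
[U',U']=\|u\|^2-\|v\|^2=\ell\,\big(a_1^2-a_2^2+O(\rho)\big)>0 .
\]
So the zero eigenvalue is algebraically simple.

The operator $-{\cal L}$ is sectorial with compact resolvent, and the nonlinearity is smooth from $H^2$ to $L^2$ in dimensions up to three. We use the generalized principle of linearized stability for parabolic equations \cite{PSZ}. Its hypotheses are that the equilibrium lies on a $C^1$ manifold of equilibria tangent to the kernel, that zero is a semisimple eigenvalue, and that the rest of the spectrum has negative real part. Its conclusion is that nearby solutions converge exponentially to a point of the manifold. Applied to the translates of $U$, it proves (d). $\square$

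\subsection{Instability of all short periodic states}

We prove Theorem \ref{T1}. Put $N=\ln(1/\alpha)$. The upper bound follows from Theorem \ref{T2}(b), since
\[
k_1\Lambda_-=N-\ln N+\ln(512\varepsilon/E_c)+o(1).
\]
For the lower bound, let $U$ be any steady state with a period $\Lambda$ such that
\begin{equation}\label{short}
e^{-k_1\Lambda}\ge A\alpha N .
\end{equation}
We show that $U$ is unstable if the constant $A$ is large and $\alpha$ is small. Note that $\Lambda\le N/k_1$.

{\it Step 1: bounds on the profile.} The equation $M''=\alpha JU$ shows that $U$ has zero mean and that $\int_0^\Lambda U\cdot M=\alpha^{-1}\int_0^\Lambda JM'\cdot M'=0$. Hence $\int_0^\Lambda(u_i'^2+u_i^4)\le C\Lambda$. It follows that $\int_0^\Lambda|u_i'|\le CN$ and $|M_i'|\le C\alpha N$.

Fix a component and omit its index. Let $\Phi(u)=(u^2-a^2)^2/4$, so that $M=\Phi'(u)-du''$. Let the maximum $u_+\ge0$ and the minimum $u_-\le0$ be attained at $x_\pm$, chosen with $|x_+-x_-|\le\Lambda/2$. Then $M(x_+)\ge\Phi'(u_+)$, $M(x_-)\le\Phi'(u_-)$, and
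\[
\Phi(u_+)-\Phi(u_-)=\int_{x_-}^{x_+}Mu'=M(x_+)(u_+-u_-)+O(\alpha N^3).
\]
If $u_+>a$, this implies
\[
a^2(u_+^2-a^2)\le u_+\Phi'(u_+)-\Phi(u_+)\le C\alpha N^3 .
\]
The minimum is treated in the same way. Therefore
\begin{equation}\label{pot}
|3u_i^2-a_i^2|/d_i\le4k_i^2+C\alpha N^3 .
\end{equation}
The functions $M_i$, $u_i''$ and $u_i'$ are then uniformly bounded as well.

{\it Step 2: a test function.} Choose a multiple $\Lambda'$ of $\Lambda$ in $[N/k_1,2N/k_1]$, and consider perturbations with $\phi(x+\Lambda')=-\phi(x)$. On them, $G=K^{-1}$ has a kernel bounded by $\Lambda'/4$. The operator $KL$ is self-adjoint for $|\cdot|_G$ and has compact resolvent. Its lowest eigenvalue is
\[
m=\min_i\inf_f Q_i(f)/|f|_G^2 .
\]

Suppose that a real function $f$ solves $L_if=g$ on an interval of length between $c$ and $\Lambda'/2$, and vanishes at both ends. Let $\beta>0$ be the larger of its two end slopes in absolute value. Extend $f$ by zero. At the end with slope $\beta$, add a tent function of fixed small width and height $\pm s\beta$. With the appropriate sign, integration by parts bounds $Q_i$ of the sum by
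\[
\int fg-2d_is\beta^2+Cs\beta\|g\|_\infty+Cs^2\beta^2 .
\]
Fix $s$ small and extend the sum antiperiodically. Using $|\cdot|_G^2\le CN\|\cdot\|_{L^1}^2$, we obtain, for a suitable constant $c_0>0$,
\begin{equation}\label{corner}
m\le-\frac{c\beta^2}{N(\|f\|_{L^1}+\beta)^2}
\qquad\text{whenever}\qquad \Big|\int fg\Big|+\|g\|_\infty^2\le c_0\beta^2 .
\end{equation}

{\it Step 3: $m\le-cA\alpha$.} If $|u_1|\le a_1/2$ everywhere, the test function $\sin(\pi x/\Lambda')$ gives $m\le-c/N^2$, which suffices.

Otherwise take $f=u_1'$ and $g=M_1'$ between $x_-$ and $x_+$. This interval has length at least $c$, because $u_1'$ is bounded. Each of its points is within $\Lambda/4$ of an end. Gronwall's inequality from the nearer end, with Eq.~(\ref{pot}), gives
\[
a_1/2\le\|f\|_{L^1}\le C(\beta+\alpha N)e^{k_1\Lambda/2}.
\]
By Eq.~(\ref{short}), $\alpha Ne^{k_1\Lambda/2}$ tends to zero with $\alpha$. Hence
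\[
\beta^2\ge ce^{-k_1\Lambda}\ge cA\alpha N,\qquad \|f\|_{L^1}\le C\beta e^{k_1\Lambda/2}.
\]
Furthermore, $\int fg=[u_1M_1']-\alpha\int u_1u_2=O(\alpha N)$. For large $A$, Eq.~(\ref{corner}) applies and gives $m\le-ce^{-k_1\Lambda}/N\le-cA\alpha$.

{\it Step 4: counting negative eigenvalues.} Let $j_i$ be the number of negative antiperiodic eigenvalues of $L_i$. By the min-max principle, $KL$ has $j=j_1+j_2$ negative eigenvalues. Since $L_i\ge-d_i\partial_x^2-a_i^2$, we have $j\le CN$. We claim that
\begin{equation}\label{gap}
m<-2j\alpha .
\end{equation}

Suppose that some $j_i$ exceeds a large constant $j_0$. The Dirichlet problem on $(0,\Lambda')$ has at least $j_i-1$ negative eigenvalues. By Sturm's oscillation theorem, a solution of $L_if=0$ has two consecutive zeros at distance at most $\Lambda'/(j_i-1)$. By Eq.~(\ref{pot}) this distance is at least $c$, and between these zeros $\|f\|_{L^1}\le C\beta e^{CN/j_0}$. Choose $j_0$, independently of $A$, so that $e^{CN/j_0}\le\alpha^{-1/4}$. Then Eq.~(\ref{corner}) with $g=0$ gives $m\le-c\alpha^{1/2}/N$, which implies Eq.~(\ref{gap}).

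If instead $j\le2j_0$, Eq.~(\ref{gap}) follows from Step 3 for large $A$.

{\it Step 5: restoring the coupling.} The operator $J$ has norm one for $|\cdot|_G$. For $0\le s\le1$, the spectrum of $KL+s\alpha J$ therefore lies in the closed discs of radius $\alpha$ about the eigenvalues of $KL$. Only $j$ of the centers are negative. By Eq.~(\ref{gap}), the connected cluster of discs containing $m$ lies in the open left half plane. The spectral projection of this cluster is continuous in $s$, so its rank is constant and positive. Thus $KL+\alpha J$ has an eigenvalue $-\omega$ with $\re\omega>0$, and $U$ is unstable. $\square$

\subsection{Absence of long locked states}

We prove Theorem \ref{T3}. For a locked state, $M$ vanishes at $0$ and $\ell$. From $M_1''=\alpha v>0$ we get $M_1\le0$ on $[0,\ell]$. Evaluating $M_1$ at the maximum of $u$ then gives $u\le a_1$.

Next, $M_2''=-\alpha u$ gives $M_2\le a_1h/8$. At the maximum of $v$ we thus have $v(v^2-a_2^2)\le a_1h/8$. Hence $v^2-a_2^2\le(a_1h/8)^{2/3}$ everywhere.

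Put $\kappa=\pi/\ell$ and $\hat f=\int_0^\ell f\sin\kappa x\,dx$, so that $\hat u,\hat v>0$. The first steady equation gives
\[
\alpha\hat v=-\kappa^2\hat M_1\le\kappa^2(a_1^2-d_1\kappa^2)\hat u .
\]
In particular $\kappa^2<a_1^2/d_1=2k_1^2$. The second gives
\[
\alpha\hat u=\kappa^2\hat M_2\le\kappa^2\big[d_2\kappa^2+(a_1h/8)^{2/3}\big]\hat v .
\]
Multiplying the two inequalities proves the theorem. $\square$

\section{Conclusions}

An arbitrarily weak antisymmetric coupling of two CH equations with different length scales creates stable periodic patterns. The logarithmic scale observed in Ref.~\cite{SATB} is the scale of the shortest such pattern. Its coefficient is $1/\min(k_1,k_2)$, and it carries a double logarithmic correction. The stable wavelengths form a wide band, which reaches order $\alpha^{-1/2}$ in one dimension and ends at $\Lambda_z$ for stripes in higher dimensions.

These scales agree with those known for the Oono-Shiwa model \cite{LV,PT,RW}. In our notation the formal threshold of Ref.~\cite{LV} reads $E=1$. For two fields it is replaced by $E=\min\{r-1/r,2/r\}$. The first alternative is an oscillatory instability, which a gradient flow cannot have. At fixed $k_1$, the threshold $\Lambda_-$ is smallest for $k_2=\sqrt3\,k_1$.

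The calculation also accounts for the observed locking in phase. Replacing $a_2$ by $-a_2$ in Lemmas \ref{L1} and \ref{L2} produces the antiphase state, for which $\sigma_1+\sigma_2=1/r-r-E<0$ at $S=P=0$. The first argument of Sect.~III D then shows that this state is unstable whenever $\rho$ is small.

In one dimension Eq.~(\ref{quad}) reduces to
\[
z^2+S\Big(r-\frac1r-E\bar S\Big)z+1-S^2(1+rE\bar S)=0,\qquad \omega=\alpha z .
\]
At fixed $E<E_c$ and a fixed number of domains, the slowest relaxation rates are thus asymptotically proportional to $\alpha$. This is consistent with the arrest time of order $1/\alpha$ suggested in Ref.~\cite{SATB}. For $\varepsilon=0.5$, $k_1=1$, $k_2=2$ and $\alpha=0.002$, Eq.~(\ref{edges}) gives $\Lambda_-\approx9.5$. The fit in Ref.~\cite{SATB}, read as a wavelength, gives about $12$, which is on the stable side. The comparison is only indicative, since $1/\ell$ is not very small there.

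We have not determined which stable wavelength a random initial condition selects, or how long the selection takes. The constant at the upper end of the one-dimensional band and the case $k_1=k_2$ also remain open.

\end{document}
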